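\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\RR}{\mathcal{R}\ast\mathcal{R}[1]}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
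\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}

\begin{document}

\begin{center}
{\Large\bf Two-term relative cluster tilting subcategories and\\[1mm] support $\tau$-tilting pairs: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\R$ be a rigid subcategory of a Krull--Schmidt triangulated category $\CC$. Zhou and Zhu proved that the two-term $\R[1]$-rigid subcategories of $\CC$ correspond to the $\tau$-rigid pairs of $\fmod\R$, and that the two-term weak $\R[1]$-cluster tilting subcategories correspond to the support $\tau$-tilting pairs. We give a short proof of both statements. Their map is an order isomorphism on all two-term subcategories, rigid or not. Once this is known, no completion of a subcategory has to be constructed, and the theorem follows from one factorization lemma and Schanuel's argument for modules. Neither a base field nor Hom-finiteness is needed.\\[2mm]
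\textbf{Key words:} relative rigid subcategories; relative cluster tilting subcategories; $\tau$-rigid pairs; support $\tau$-tilting pairs.\\[2mm]
\textbf{2020 Mathematics Subject Classification:} 18G80; 16G10.
\end{abstract}

\section{Introduction}

One of the first results of $\tau$-tilting theory, due to Adachi, Iyama and Reiten \cite{AIR}, matches the cluster tilting objects of a $2$-Calabi--Yau triangulated category with the support $\tau$-tilting modules over the endomorphism algebra of any one of them. Yang and Zhu \cite{YZ} removed the Calabi--Yau hypothesis by means of a relative notion of rigidity. Fu, Geng and Liu \cite{FGL} then replaced the chosen cluster tilting object by an arbitrary rigid object.

Iyama, J{\o}rgensen and Yang \cite{IJY} defined support $\tau$-tilting pairs for modules over an additive category, and related them to two-term silting subcategories. Yang, Zhou and Zhu \cite{YZZ} found the counterpart for a cluster tilting subcategory. Both results are contained in the following theorem of Zhou and Zhu. Here $\HH(X)=\Hom_\CC(-,X)|_\R$, and the other terms are recalled in Definitions \ref{defrigid} and \ref{deftilt}.

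\begin{thm}[{\cite[Theorem 1.1]{ZZ}}]\label{main}
Let $\R$ be a rigid subcategory of a Krull--Schmidt triangulated category $\CC$. Then
$$\Phi\colon\X\longmapsto\big(\HH(\X),\ \R\cap\X[-1]\big)$$
is a bijection between
\begin{itemize}
\item[\rm (I)] the two-term $\R[1]$-rigid subcategories of $\CC$, and
\item[\rm (II)] the $\tau$-rigid pairs of $\fmod\R$.
\end{itemize}
By restriction it gives a bijection between
\begin{itemize}
\item[\rm (I$'$)] the two-term weak $\R[1]$-cluster tilting subcategories of $\CC$, and
\item[\rm (II$'$)] the support $\tau$-tilting pairs (equivalently, subcategories) of $\fmod\R$.
\end{itemize}
\end{thm}

The proof in \cite{ZZ} follows the plan of \cite{IJY,YZZ}, and its long part is the surjectivity onto (II$'$). A preimage $\X$ of a support $\tau$-tilting pair is enlarged by the cones of left $\X$-approximations. Three vanishing arguments show that the enlargement is $\R[1]$-rigid. An octahedral diagram and a homotopy cartesian square show that it is maximal. Finally, its image under $\Phi$ is computed again. The shortest treatment of these steps that we know is by Liu, Pan and Zhou \cite[Lemma 2.15 and Proposition 3.1]{LPZ}. It replaces the homotopy cartesian square by a comparison of two triangles, and keeps the three vanishing arguments and the octahedral diagram. Other approaches work under further hypotheses: $\R$ is contravariantly finite in \cite{LZ}, and $\CC$ is algebraic in the comparison with two-term complexes in \cite{Ya}.

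The proof given here needs neither the enlargement nor any of these diagrams. In Section 2, we show that $\Phi$ is an order isomorphism from \emph{all} two-term subcategories to \emph{all} pairs, see Proposition \ref{dict}. This is the Krull--Schmidt argument which \cite[Theorem 3.4]{IJY} and \cite{ZZ} use for injectivity, but we apply it before any rigidity is imposed. In Section 3, we deduce the first bijection, see Theorem \ref{rigid}. In Section 4, we use the order isomorphism again to see that the preimage $\X$ of a support $\tau$-tilting pair $(\M,\E)$ satisfies
$$\X=\{Z\in\RR\mid \HH(Z)\in\M\ \text{ and }\ [\R[1]](Z,\X[1])=0\}.$$
This formula shows at once that the cones in question already lie in $\X$. It also reduces maximality to a statement about cokernels of module maps, see Theorem \ref{tilt}.

Apart from Yoneda's lemma, the Krull--Schmidt theorem and the basic properties of triangles, the proof quotes only the fact that $\RR$ is closed under direct summands. The octahedral axiom is invoked only as the associativity of $\ast$.

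Our conventions are as follows. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands, and $\add$ denotes the smallest subcategory containing the given objects. Throughout, $\CC$ is a Krull--Schmidt triangulated category, and $\R$ is an essentially small subcategory which is \emph{rigid}, that is, $\Hom_\CC(\R,\R[1])=0$. We write $\X\ast\Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$, and $[\X]$ for the ideal of morphisms factoring through an object of $\X$. A \emph{left $\M$-approximation} of $P$ is a morphism $P\to M$ with $M\in\M$ through which every morphism from $P$ to an object of $\M$ factors. Finally, $\ind$ denotes the set of isomorphism classes of indecomposable objects.

\section{Two-term subcategories and finitely presented functors}

Since $\Hom_\CC(\R,\R[1])=0$, the class $\RR$ is closed under direct summands \cite[Proposition 2.1(1)]{IY}. Hence it is a Krull--Schmidt category. Its subcategories are called \emph{two-term}. Each $Z\in\RR$ has a \emph{presentation}, that is, a triangle
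\begin{equation}\label{pres}
R_1\xrightarrow{~f~}R_0\xrightarrow{~g~}Z\longrightarrow R_1[1]\qquad\text{with }R_0,R_1\in\R.
\end{equation}

Let $\Mod\R$ be the abelian category of contravariant additive functors from $\R$ to abelian groups, and $\fmod\R$ its subcategory of finitely presented functors. The functor $\HH\colon\CC\to\Mod\R$ is homological and vanishes on $\R[1]$. By Yoneda's lemma, it gives isomorphisms
\begin{equation}\label{yoneda}
\Hom_\CC(R,Y)\xrightarrow{~\sim~}\Hom(\HH R,\HH Y)\qquad\text{for }R\in\R,\ Y\in\CC.
\end{equation}
As idempotents split in $\R$, the finitely generated projective functors are the $\HH R$ with $R\in\R$.

The next lemma is the part of \cite[Proposition 6.2]{IY} that we need. We include its proof.

\begin{lem}\label{full}
The functor $\HH$ sends presentations to projective presentations, and up to isomorphism every projective presentation in $\fmod\R$ arises in this way. The functor $\HH\colon\RR\to\fmod\R$ is full and dense, and the objects it annihilates are those of $\R[1]$.
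\end{lem}

\begin{proof}
The triangle \eqref{pres} gives an exact sequence $\HH R_1\to\HH R_0\to\HH Z\to0$. By \eqref{yoneda}, any morphism $\HH R_1\to\HH R_0$ has the form $\HH f$, and $f$ can be completed to a triangle \eqref{pres}. This proves the first assertion and density.

Given $\varphi\colon\HH Z\to\HH Y$, use \eqref{yoneda} to write $\varphi\circ\HH g=\HH s$ with $s\colon R_0\to Y$. Then $sf=0$, again by \eqref{yoneda}, so $s=tg$ for some $t\colon Z\to Y$. Since $\HH g$ is an epimorphism, $\varphi=\HH t$. Finally, if $\HH Z=0$, then $g=0$, so $Z$ is a direct summand of $R_1[1]$.
\end{proof}

For a two-term subcategory $\X$, we write $\HH(\X)$ for its essential image. Pairs of subcategories are ordered by inclusion in each component.

\begin{prop}\label{dict}
The map $\Phi$ is a bijection from the set of all two-term subcategories to the set of all pairs $(\M,\E)$ of subcategories $\M\subseteq\fmod\R$ and $\E\subseteq\R$. Moreover, $\X\subseteq\Y$ if and only if $\Phi(\X)\subseteq\Phi(\Y)$.
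\end{prop}

\begin{proof}
Let $Z,Z'\in\RR$ be indecomposable and not in $\R[1]$. By Lemma \ref{full}, $\End(\HH Z)$ is a nonzero quotient of the local ring $\End(Z)$, so it is local. If $\HH Z\simeq\HH Z'$, lift an isomorphism and its inverse to $a\colon Z\to Z'$ and $b\colon Z'\to Z$. Then $1-ba$ and $1-ab$ are annihilated by $\HH$, so they lie in proper ideals of local rings. Hence $ba$ and $ab$ are invertible, and $Z\simeq Z'$.

By density, every object of $\fmod\R$ is a finite direct sum of such objects $\HH Z$. Therefore $\fmod\R$ is Krull--Schmidt, and we obtain a bijection
$$\ind(\RR)\longrightarrow\ind(\fmod\R)\sqcup\ind\R,\qquad
Z\longmapsto\begin{cases}\HH Z&\text{if }Z\notin\R[1],\\ Z[-1]&\text{if }Z\in\R[1].\end{cases}$$
The subcategories of a Krull--Schmidt category $\mathcal A$ correspond to the subsets of $\ind\mathcal A$, and $\Phi$ is the map on subsets induced by this bijection.
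\end{proof}

It remains to see which properties of $\X$ correspond to which properties of $\Phi(\X)$.

\section{Relative rigid subcategories and $\tau$-rigid pairs}

For $X,Y\in\CC$, put $\EE(X,Y)=[\R[1]](X,Y[1])$. This is an additive bifunctor. For $R\in\R$ and $Y\in\CC$, we have
\begin{equation}\label{easy}
\EE(R,Y)=0\qquad\text{and}\qquad\EE(R[1],Y)=\Hom_\CC(R[1],Y[1])\simeq(\HH Y)(R),
\end{equation}
where the first equality holds because $\R$ is rigid. For a subcategory $\M$ of $\fmod\R$, put
$$\Ker\M=\{R\in\R\mid M(R)=0\text{ for all }M\in\M\}.$$

\begin{defn}[{\cite[Definition 2.3]{ZZ}, \cite[Definition 1.3]{IJY}}]\label{defrigid}\leavevmode
\begin{itemize}
\item[(i)] A subcategory $\X$ of $\CC$ is \emph{$\R[1]$-rigid} if $\EE(\X,\X)=0$.
\item[(ii)] A subcategory $\M$ of $\fmod\R$ is \emph{$\tau$-rigid} if each $M\in\M$ has a projective presentation $P_1\xrightarrow{\pi^M}P_0\to M\to0$ in $\fmod\R$ such that $\Hom(\pi^M,M')$ is surjective for all $M'\in\M$.
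\item[(iii)] A \emph{$\tau$-rigid pair} $(\M,\E)$ consists of a $\tau$-rigid subcategory $\M$ and a subcategory $\E\subseteq\Ker\M$.
\end{itemize}
\end{defn}

The following lemma is our only computation with $\EE$. For $W\in\R$ it is the argument of \cite[Lemma 3.2]{IJY} and \cite[Lemma 4.3]{ZZ}; compare also \cite[Lemmas 2.10 and 2.11]{LPZ}. Allowing any two-term $W$ lets it handle presentations and approximations together. It can be viewed as part of the long exact sequence for the extriangulated structure on $\RR$ recalled in \cite[Section 2.2]{Ya}, but we do not use that structure.

\begin{lem}\label{key}
Let $R\xrightarrow{f}W\xrightarrow{g}Z\xrightarrow{h}R[1]$ be a triangle with $R\in\R$ and $W\in\RR$. Then $Z\in\RR$ and $\HH Z\simeq\Coker\HH f$. If $Y\in\RR$ satisfies $\EE(W,Y)=0$, which is automatic for $W\in\R$, then
$$\EE(Z,Y)=0\iff\Hom_\CC(f,Y)\text{ is surjective}\iff\Hom(\HH f,\HH Y)\text{ is surjective}.$$
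\end{lem}

\begin{proof}
Rigidity gives $\R[1]\ast\R[1]=\R[1]$, so $Z\in\R\ast\R[1]\ast\R[1]=\RR$. Applying $\HH$ to the triangle gives $\HH Z\simeq\Coker\HH f$.

Every $a\in\EE(Z,Y)$ factors through $h$, because $ag\in\EE(W,Y)=0$. Hence
$$\EE(Z,Y)=\{\,b[1]\circ h\mid b\in\Hom_\CC(R,Y)\,\}.$$
Since $b[1]\circ h=0$ exactly when $b$ factors through $f$, the first equivalence follows. The second holds because $\HH$ is bijective on $\Hom_\CC(R,Y)$ by \eqref{yoneda}, and surjective on $\Hom_\CC(W,Y)$ by Lemma \ref{full}.
\end{proof}

\begin{thm}\label{rigid}
A two-term subcategory $\X$ is $\R[1]$-rigid if and only if $(\M,\E)=\Phi(\X)$ is a $\tau$-rigid pair.
\end{thm}

\begin{proof}
Suppose that $\EE(\X,\X)=0$. Lemma \ref{key}, applied to presentations of the objects of $\X$, shows that $\M$ is $\tau$-rigid. Since $\E[1]\subseteq\X$, we have $\E\subseteq\Ker\M$ by \eqref{easy}.

Conversely, suppose that $(\M,\E)$ is a $\tau$-rigid pair. By Lemma \ref{full}, each $\pi^M$ in Definition \ref{defrigid}(ii) comes from a presentation of an object $Z_M$ with $\HH Z_M\simeq M$. Put
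$$\Y=\add\big(\{Z_M\mid M\in\M\}\cup\E[1]\big).$$
Then $\HH(\Y)=\M$. So $\EE(Z_M,\Y)=0$ by Lemma \ref{key}, and $\EE(\E[1],\Y)=0$ by \eqref{easy}. Thus $\Y$ is $\R[1]$-rigid. Since $\Phi(\X)\subseteq\Phi(\Y)$, Proposition \ref{dict} gives $\X\subseteq\Y$, and $\X$ is $\R[1]$-rigid too.
\end{proof}

\begin{rem}
The inclusion $\X\subseteq\Y$ can be strict. For example, if $\M=0$, $\E=0$ and the zero module is presented by $\HH R\to0$ with $R\neq0$, then $R[1]\in\Y$. Because only the inclusion is used, we never need minimal presentations.
\end{rem}

\section{Relative cluster tilting subcategories and support $\tau$-tilting pairs}

\begin{defn}[{\cite[Definition 2.3]{ZZ}, \cite[Definition 1.3]{IJY}}]\label{deftilt}\leavevmode
\begin{itemize}
\item[(i)] A two-term subcategory $\X$ is \emph{two-term weak $\R[1]$-cluster tilting} if $\R\subseteq\X[-1]\ast\X$ and
$$\X=\{Z\in\RR\mid\EE(Z,\X)=0=\EE(\X,Z)\}.$$
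\item[(ii)] A $\tau$-rigid pair $(\M,\E)$ is \emph{support $\tau$-tilting} if $\E=\Ker\M$ and, for each $R\in\R$, the functor $\HH R$ has a left $\M$-approximation whose cokernel lies in $\M$. Such a pair is determined by $\M$, which is called a \emph{support $\tau$-tilting subcategory}.
\end{itemize}
\end{defn}

The condition $\R\subseteq\X[-1]\ast\X$ says that each $R\in\R$ fits into a triangle
\begin{equation}\label{cores}
R\xrightarrow{~u~}X^0\longrightarrow X^1\longrightarrow R[1]\qquad\text{with }X^0,X^1\in\X.
\end{equation}

\begin{thm}\label{tilt}
For a two-term subcategory $\X$ with $\Phi(\X)=(\M,\E)$, the following are equivalent.
\begin{itemize}
\item[\rm (a)] $\X$ is two-term weak $\R[1]$-cluster tilting.
\item[\rm (b)] $\X$ is $\R[1]$-rigid and $\R\subseteq\X[-1]\ast\X$.
\item[\rm (c)] $(\M,\E)$ is a support $\tau$-tilting pair.
\end{itemize}
\end{thm}

The proof uses a standard variant of Schanuel's lemma.

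\begin{lem}\label{schanuel}
Let $\M$ be a subcategory of $\fmod\R$, and let $\alpha\colon P\to M$ and $\alpha'\colon P\to M'$ be left $\M$-approximations. If $\Coker\alpha'\in\M$, then $\Coker\alpha\in\M$.
\end{lem}

\begin{proof}
Write $\alpha'=\sigma\alpha$. The automorphism $\left(\begin{smallmatrix}1&0\\-\sigma&1\end{smallmatrix}\right)$ of $M\oplus M'$ carries $\binom{\alpha}{\alpha'}$ to $\binom{\alpha}{0}$, so the cokernel of $\binom{\alpha}{\alpha'}$ is isomorphic to $(\Coker\alpha)\oplus M'$. By symmetry it is also isomorphic to $M\oplus\Coker\alpha'$, which lies in $\M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tilt}]
(a)$\Rightarrow$(b) holds by definition.

\smallskip
(b)$\Rightarrow$(c). By Theorem \ref{rigid}, $(\M,\E)$ is a $\tau$-rigid pair. For $R\in\R$, take a triangle \eqref{cores}. By Lemma \ref{key}, $\HH u$ is a left $\M$-approximation with cokernel $\HH X^1\in\M$. If $R\in\Ker\M$, then $u=0$, so $R[1]$ is a direct summand of $X^1$ and $R\in\E$. Hence $\E=\Ker\M$.

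\smallskip
(c)$\Rightarrow$(a). By Theorem \ref{rigid}, we have $\EE(\X,\X)=0$.

\smallskip
\textbf{Step 1:} \emph{If $Z\in\RR$ satisfies $\HH Z\in\M$ and $\EE(Z,\X)=0$, then $Z\in\X$.}

These objects form a two-term subcategory $\Y$. By \eqref{easy}, $\Phi(\Y)\subseteq(\M,\Ker\M)=\Phi(\X)$. So $\Y\subseteq\X$ by Proposition \ref{dict}.

\smallskip
\textbf{Step 2:} \emph{Each $R\in\R$ has a triangle \eqref{cores} in which $\HH u$ is a left $\M$-approximation.}

By (c) and \eqref{yoneda}, there is $u\colon R\to X^0$ with $X^0\in\X$ such that $\HH u$ is a left $\M$-approximation with cokernel in $\M$. Let $X^1$ be a cone of $u$. Lemma \ref{key} gives $X^1\in\RR$, $\HH X^1\in\M$ and $\EE(X^1,\X)=0$. So $X^1\in\X$ by Step 1.

\smallskip
\textbf{Step 3:} \emph{If $Z\in\RR$ satisfies $\EE(Z,\X)=0=\EE(\X,Z)$, then $Z\in\X$.}

Take a presentation $R_1\xrightarrow{f}R_0\xrightarrow{g}Z\to R_1[1]$, and a triangle $R_0\xrightarrow{u}X^0\to X^1\to R_0[1]$ as in Step 2. We apply Lemma \ref{key} to each of these triangles.

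Since $\EE(Z,\X)=0$, every morphism from $\HH R_1$ to an object of $\M$ factors through $\HH f$. It then factors through $\HH(uf)$, because $\HH u$ is a left $\M$-approximation. Thus $\HH(uf)$ is a left $\M$-approximation of $\HH R_1$. By (c) and Lemma \ref{schanuel}, $\Coker\HH(uf)\in\M$.

Since $\EE(X^0,Z)=0=\EE(X^1,Z)$, we have $g=su$ for some $s\colon X^0\to Z$. As $suf=gf=0$, the morphisms $\HH u$ and $\HH s$ induce morphisms
$$\Coker\HH f\longrightarrow\Coker\HH(uf)\longrightarrow\HH Z.$$
Their composite is the isomorphism induced by $\HH g$. Hence $\HH Z$ is a direct summand of $\Coker\HH(uf)$, so it lies in $\M$. By Step 1, $Z\in\X$.

\smallskip
Together with $\EE(\X,\X)=0$, Steps 2 and 3 give (a).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The bijection $\Phi$ of Proposition \ref{dict} matches (I) with (II) by Theorem \ref{rigid}, and (I$'$) with (II$'$) by Theorem \ref{tilt}.
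\end{proof}

\begin{rem}
The equivalence of (a) and (b), obtained here along the way, is contained in \cite[Lemma 2.15]{LPZ}. The cones in Step 2 go back to \cite[Theorem 3.3]{IJY}. The composite $uf$ in Step 3 is taken from the proof of \cite[Theorem 4.5]{ZZ}, and it also appears in \cite{LPZ}. Those proofs study the cone of $uf$ in $\CC$, whereas Step 1 lets us work with the cokernel of $\HH(uf)$. Step 3 is also related to \cite[Proposition 5.3]{IJY}, which identifies $\M$ with the Ext-projective objects of $\mathsf{Fac}\,\M$; that result is not used here.
\end{rem}

\begin{rem}
As explained in \cite{ZZ}, Theorem \ref{main} specializes to the earlier bijections. The case $\R=\add R$ is \cite[Theorem 2.5]{FGL}. If $\R$ is cluster tilting, then $\RR=\CC$, and one obtains the bijection of \cite{YZZ}. If $\R$ is silting, then (I) and (I$'$) are the two-term presilting and the two-term silting subcategories \cite[Theorem 5.4]{ZZ}, and one obtains the bijections of \cite{IJY}.
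\end{rem}

\end{document}
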